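# Refined volumes of the moduli space of Klein surfaces as Hodge integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We express the refined volumes and lattice point counts of the moduli space of metric Möbius graphs through intersection numbers on moduli spaces of stable curves. This answers a question of Chidambaram, Garcia-Failde, Giacchetto and Osuga. The formula is a finite sum over the splittings of the genus into handles and cross-caps. Cross-caps become marked points, and the integrand depends on the refinement parameter only through four Hodge classes. We deduce it from an analogue of the Witten–Kontsevich theorem at arbitrary central charge: these Hodge integrals assemble into an irregular Virasoro conformal block. We also obtain a Gauss–Bonnet formula for the refined Euler characteristic.

## 1. Introduction

### 1.1. Refined volumes and intersection theory

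Let $g$ be a non-negative half-integer and $n$ a positive integer with $2g-2+n>0$. In [CGGO26], metric Möbius graphs of type $(g,n)$ are weighted by a measure of non-orientability with parameter $b$. This produces a lattice point count $N_{g,n}(L;b)$ and a volume $V_{g,n}(L;b)$. At $b=0$ the volume is half of Kontsevich's polynomial of $\psi$-class intersection numbers [Kon92]. For other $b$ it is only piecewise polynomial, as in $V_{1/2,2}=\frac b4\max(L_1,L_2)$, and [CGGO26] asks for an intersection-theoretic interpretation. We give one.

Throughout, $\beta=\frac1{1+b}$ and $\mathfrak b=\beta^{1/2}-\beta^{-1/2}=-\frac{b}{\sqrt{1+b}}$. With $\Lambda(t)=1+t\lambda_1+t^2\lambda_2+\cdots$ the Chern polynomial of the Hodge bundle, set
$$
\Xi_b:=\Lambda(b)\,\Lambda\bigl(-\tfrac b{1+b}\bigr)\,\Lambda(-1)\,\Lambda\bigl(\tfrac12\bigr). \tag{1.1}
$$
This class is a polynomial in $\mathfrak b^2$.

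The second ingredient is independent of $b$. Consider the curve $\Sigma\colon y^2=P(x)$, where
$$
P(x)=P_\infty(x)+\sum_{i=1}^n\Bigl(\frac{m_i^2}{(x-x_i)^2}+\frac{H_i}{x-x_i}\Bigr),\qquad P_\infty=p_2x^2+p_1x+p_0. \tag{1.2}
$$
Definition 2.1 attaches to differentials $\omega_1,\dots,\omega_l$ on $\Sigma$ a tautological class $\Omega_{h,l}(\omega_1,\dots,\omega_l)$ on $\overline{\mathcal M}_{h,l}$. It is an explicit sum over stable graphs whose vertices sit at the critical points of $P$.

Two cases matter for Möbius graphs.

- **Airy:** $P_\infty=2x$. The undeformed curve is $x=z^2/2$, $y=-z$, and we take $\Re z_i>0$.
- **Weber:** $P_\infty=x^2/4-\nu$. At $\nu=1$ the undeformed curve is $x=z+z^{-1}$, $y=(z-z^{-1})/2$, and we take $0<|z_i|<1$.

Put $x_i=x(z_i)$ for distinct $z_i$, and take $m$, $H$ and $\nu-1$ small. Let $\mathcal A_i$ be a fixed small circle around $x_i$ on the sheet of $z_i$, and let $a_i=\frac1{2\pi\mathrm i}\oint_{\mathcal A_i}y\,dx$. In the coordinates $(a,m,\nu,x_1,\dots,x_n)$, define the *boundary* and *cross-cap differentials*
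$$
\mathsf e_i:=\tfrac12(\partial_{a_i}+\partial_{m_i}+\partial_\nu)\,y\,dx,\qquad
\mathsf c:=\tfrac12\Bigl(\sum_i\partial_{m_i}-\partial_\nu\Bigr)y\,dx,
$$
omitting $\partial_\nu$ in the Airy case.

**Theorem 1 (Intersection-theoretic formula).** *Set*
$$
I_{g,n}:=\frac12\sum_{\substack{h,l\in\mathbb Z_{\ge0}\\2h+l=2g}}\frac{(1+b)^h\,b^l}{l!}\int_{\overline{\mathcal M}_{h,n+l}}\Xi_b\;\Omega_{h,n+l}(\mathsf e_1,\dots,\mathsf e_n,\mathsf c,\dots,\mathsf c). \tag{1.3}
$$
*Then $\partial_{z_1}\cdots\partial_{z_n}I_{g,n}$ extends holomorphically to the undeformed curve $a=m=0$, $\nu=1$. In the Airy and Weber cases respectively, its value there is*
$$
\int_{\mathbb R_{>0}^n}V_{g,n}(L;b)\prod_{i=1}^nL_ie^{-z_iL_i}dL_i
\qquad\text{and}\qquad
(-1)^n\sum_{L\in\mathbb Z_{>0}^n}N_{g,n}(L;b)\prod_{i=1}^nL_iz_i^{L_i-1}.
$$

Each handle carries the weight $1+b$, and each cross-cap is a marked point of weight $b$. Mumford's relation $\Lambda(t)\Lambda(-t)=1$ gives $\Xi_1=\Xi_{-1/2}=1$. So for the unweighted count, and for the Gaussian orthogonal and symplectic ensembles, the Hodge classes disappear. What remains is the graph sum of an unrefined $\mathbb Z_2$-equivariant topological recursion [GKL25] at the critical points of $y$.

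The formula lives on moduli spaces of complex curves, not on a compactification of the moduli space of Klein surfaces. At $b=0$ it gives Kontsevich's numbers through a different integrand, with the roles of $x$ and $y$ exchanged.

### 1.2. Virasoro conformal blocks

Theorem 1 is the boundary value of a statement about the whole family (1.2). Choose a symplectic basis $(\mathcal A_i,\mathcal B_i)$ of cycles on $\Sigma$, with periods $a_i$ as above, and set
$$
F_h:=\int_{\overline{\mathcal M}_h}\Xi_b\,\Omega_{h,0}\qquad(h\ge2).
$$
The functions $F_0$ and $F_1$ are defined in Section 2.

Any series $Z=\exp\sum_h\hbar^{2h-2}F_h$ determines correlators of a stress tensor $T$ through the Virasoro Ward identities (5.2), with
$$
c=1-6\mathfrak b^2,\qquad \Delta_i=m_i^2/\hbar^2-\mathfrak b^2/4.
$$
Solving $T={:}J^2{:}+\mathfrak b\,\partial J$ then determines differentials $\mathcal J_g$ on $\Sigma$, for $g\in\frac12\mathbb Z$:
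$$
\hbar\langle J(x)\rangle dx=y\,dx-\frac{\hbar\mathfrak b}2\,d\log y+\sum_{g\ge1}\hbar^{2g}\mathcal J_g .
$$

**Theorem 2 (Refined Witten–Kontsevich theorem).** *After adding to $F_1$ a locally defined function of $x_1,\dots,x_n$ alone, one has for all $g\ge1$*
$$
\oint_{\mathcal A_i}\mathcal J_g=0,\qquad\oint_{\mathcal B_i}\mathcal J_g=\frac{\partial F_g}{\partial a_i}, \tag{1.4}
$$
*where $F_g=0$ for $g\notin\mathbb Z$.*

The $\mathcal A$-period equations determine $Z$ up to a factor independent of the $x_i$. They single out the formal conformal block with internal momenta $a_i$ and an irregular singularity at infinity; compare [AGT10, MMS10].

### 1.3. Euler characteristic

Let $\chi_{g,n}(b)$ be the refined Euler characteristic of [GHJ01, CGGO26]. Let $T^{\log}$ be the logarithmic tangent bundle of the moduli space of stable curves.

**Theorem 3 (Refined Gauss–Bonnet formula).**
$$
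\chi_{g,n}(b)=\frac12\sum_{2h+l=2g}\frac{(1+b)^h(-b/2)^l}{l!}\int_{\overline{\mathcal M}_{h,n+l}}\Lambda(-b)\,\Lambda\bigl(\tfrac b{1+b}\bigr)\,c(T^{\log}).
$$

At $b=0$ this is the Gauss–Bonnet formula used in [GLN23].

### 1.4. Refined strings and earlier work

The refined correlators were previously described by recursions [CE06, KO23] and by weighted graphs [CGGO26]. The idea that refinement should insert two Hodge classes is due to Brini and Schuler [BS24], in the Gromov–Witten theory of fivefolds $X\times\mathbb C^2$; see also [GPS26]. It suggested (1.1).

Our strategy comes from direct integration [KW11, HK12], where free energies are fixed by an anomaly equation and a gap at nodal curves. For unrefined topological recursion, see [EMO07] and [CCFZ26] for these two properties. A gap for Calabi–Yau triple Hodge integrals appears in [LYZZ21]. Proposition 3.1 is a version of it, and we do not claim it as new.

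To prove Theorem 2, we view the first failure of (1.4) as a cohomology class on $\Sigma$. A heat equation makes this class single-valued. Its polar parts at nodal curves cancel, and Liouville's theorem then forces it to vanish.

## 2. Spectral curves and tautological classes

This section defines the classes $\Omega$ and computes their variations. We allow $n=0$.

### 2.1. The family

Let $\mathcal P$ be the space of parameters in (1.2), with the $x_i$ distinct and $m_i\ne0$. View $Q=P\prod_i(x-x_i)^2$ as a binary form of degree $2n+2$. We call $P$ *smooth* if $Q$ has distinct zeros on $\mathbb P^1$, and *generic* if in addition $P'$ has simple zeros. For smooth $P$, the curve $\Sigma$ has genus $n$ and the involution $\sigma(x,y)=(x,-y)$. A *leaf* of $\mathcal P$ is obtained by fixing $m$ and $p$.

A *polarisation* is a symplectic basis $(\mathcal A_i,\mathcal B_i)$ of $H_1(\Sigma,\mathbb C)$ in which holomorphic differentials are determined by their $\mathcal A$-periods. Cycles are chosen to avoid the zeros and poles of $y$. Let $B$ be the fundamental bidifferential with zero $\mathcal A$-periods, and set
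$$
K(w,w')=B(w,w')-B(w,\sigma w'),\qquad a_i=\frac1{2\pi\mathrm i}\oint_{\mathcal A_i}y\,dx,\qquad a_i^D=\oint_{\mathcal B_i}y\,dx.
$$
The forms $\partial_{H_i}y\,dx$ are a basis of holomorphic differentials, so the $a_i$ and $x_i$ are coordinates on leaves.

We call $a_i,x_i,m_i$, and $\nu$ in the Weber case, *flat coordinates*. For a flat coordinate $t$, put
$$
\omega_t=(\partial_ty)_x\,dx=-(\partial_tx)_y\,dy.
$$
At one point $x_i^+$ over $x_i$ we have $x=x_i+m_i/y+H_i/(2y^2)+\cdots$. This and the expansion at infinity show that $\omega_t$ has constant principal parts in the coordinate $1/y$. Its $\mathcal A$-periods are also constant. Evaluating forms at $x_i^+$ in the coordinate $1/y$, we get
$$
\oint_{\mathcal B_i}K=2\omega_{a_i},\qquad \omega_{x_i}=K(\cdot,x_i^+),\qquad \partial_tH_i=2\,\omega_t^{\rm reg}(x_i^+). \tag{2.1}
$$
Hence $\sum_i(H_i\,dx_i+a_i^D\,da_i)$ is closed on each leaf. Let $F_0$ be a primitive.

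### 2.2. The graph sum

Let $P$ be generic. For each zero $\alpha$ of $P'$, choose a lift to $\Sigma$ and a coordinate $\zeta$ there with $P=P(\alpha)e^{-\zeta^2/2}$. The formal Laplace transform of $\omega=\sum_kc_k\zeta^kd\zeta$ is
$$
\widehat\omega_\alpha(\psi)=\frac1{\sqrt{2\pi\psi}}\int e^{-\zeta^2/2\psi}\omega=\sum_k(2k-1)!!\,c_{2k}\,\psi^k .
$$
We write $\omega(\alpha)=c_0$. Let $E_{\alpha\alpha'}(\psi,\psi')$ be the double transform of $K-\delta_{\alpha\alpha'}\frac{d\zeta d\zeta'}{(\zeta-\zeta')^2}$, and set
$$
q_\alpha:=-\widehat{x\,dy}_\alpha=\frac\psi{2+\psi}\,\widehat{y\,dx}_\alpha .
$$
Its linear coefficient $q_{\alpha,1}$ is non-zero. For any series $q=q_1\psi\exp(-\sum_{d\ge1}t_d\psi^d)$, define on $\overline{\mathcal M}_{h,k}$
$$
\mathsf V_{h,k}(q)=(-q_1)^{2-2h-k}\exp\Bigl(\sum_dt_d\kappa_d\Bigr).
$$

**Definition 2.1.** For $\sigma$-anti-invariant differentials $\omega_j$ regular at the critical points,
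$$
\Omega_{h,l}(\omega_1,\dots,\omega_l):=2^{1-h}\sum_\Gamma\frac{(\mathrm{gl}_\Gamma)_*}{|\mathrm{Aut}\,\Gamma|}\Bigl(\prod_{\rm vertices}\mathsf V(q_\alpha)\prod_{\rm edges}E_{\alpha\alpha'}(\psi,\psi')\prod_{j=1}^l\widehat\omega_{j,\alpha}(\psi_j)\Bigr).
$$
The sum runs over stable graphs of type $(h,l)$ with vertices coloured by critical points, and $\mathrm{gl}_\Gamma$ is the gluing map. We write
$$
[\omega_1,\dots,\omega_l]_h:=\int_{\overline{\mathcal M}_{h,l}}\Xi_b\,\Omega_{h,l}(\omega_1,\dots,\omega_l).
$$

Changing a lift or the sign of $\zeta$ negates all the data at $\alpha$, so the class is well defined. We use three standard properties of such sums [PPZ15, §2].

**G1.** If $E=E^0+E^1$, one may first sum over the $E^0$-edges and then join the resulting vertices by $E^1$-edges.

**G2.** Replacing $q$ by $q+f$, with $f=f_1\psi+\cdots$, amounts to inserting $j\ge0$ extra legs $f$ with weight $1/j!$ and forgetting them. The series converges for $|f_1|<|q_1|$.

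**G3.** Let $\widetilde\Gamma(s)=1+\frac1{12s}+\cdots$ be Stirling's series, and let $R=\prod_j\widetilde\Gamma(c_j/\psi)^{\pm1}$. Suppose there is a single colour, with
$$
E=\frac{1-R(\psi)R(\psi')}{\psi+\psi'},\qquad q=Rq^0,
$$
and legs $Rf_i$. By Mumford's formula [Mum83], the sum over $\Gamma$ is $\prod_j\Lambda(\mp1/c_j)\,\mathsf V(q^0)\prod_if_i(\psi_i)$.

### 2.3. Variational formulas

Write $u_\alpha=\log P(\alpha)$.

**Lemma 2.2.** *For flat coordinates and $2h-2+l>0$,*
$$
\partial_t[\omega_{t_1},\dots,\omega_{t_l}]_h=[\omega_t,\omega_{t_1},\dots,\omega_{t_l}]_h .
$$
*Moreover, $\partial_t\partial_{t'}H_i=[\omega_t,\omega_{t'},\omega_{x_i}]_0$ and $\partial_t\partial_{t'}a_i^D=[\omega_t,\omega_{t'},\omega_{a_i}]_0$.*

*Proof.* At fixed $y$ we have $\partial_t\zeta=\partial_tu_\alpha/\zeta$. Comparing poles and $\mathcal A$-periods gives Rauch's formulas
$$
\partial_tK=-\sum_\gamma\partial_tu_\gamma\,K(\cdot,\gamma)K(\cdot,\gamma),\qquad
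\partial_t\omega_{t'}=-\sum_\gamma\partial_tu_\gamma\,\omega_{t'}(\gamma)K(\cdot,\gamma). \tag{2.2}
$$
The derivative at fixed $y$ commutes with $\omega\mapsto e^{u_\alpha/\psi}\widehat\omega_\alpha$. Therefore, with $[\,\cdot\,]_+$ discarding negative powers,
$$
\begin{aligned}
\widehat\omega_{t,\alpha}&=\partial_tq_\alpha+\partial_tu_\alpha\,q_\alpha/\psi,\\
\partial_t\widehat\omega_{t',\alpha}&=-\partial_tu_\alpha[\widehat\omega_{t',\alpha}/\psi]_+-\sum_\gamma\partial_tu_\gamma\,\omega_{t'}(\gamma)E_{\alpha\gamma}(\psi,0),\\
\partial_tE_{\alpha\alpha'}&=-\partial_tu_\alpha[E_{\alpha\alpha'}/\psi]_+-\partial_tu_{\alpha'}[E_{\alpha\alpha'}/\psi']_+-\sum_\gamma\partial_tu_\gamma\,E_{\alpha\gamma}(\psi,0)E_{\gamma\alpha'}(0,\psi').
\end{aligned}\tag{2.3}
$$

The class $\Xi_b$ factorises over vertices and pulls back under forgetful maps. Consider the vertex carrying the leg $\omega_t$.

If this vertex stays stable when the leg is removed, the term $\partial_tq_\alpha$ differentiates $\mathsf V(q_\alpha)$, by G2. By the string equation, the term $\partial_tu_\alpha q_\alpha/\psi$ produces the $[\,\cdot\,]_+$ terms in (2.3).

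Otherwise the vertex has type $(0,3)$. It then contributes $-\partial_tu_\gamma$ times the constant terms of its other two decorations, which gives the sums over $\gamma$. This proves the first claim. It also shows that
$$
[\omega_t,\omega,\omega']_0=-2\sum_\gamma\partial_tu_\gamma\,\omega(\gamma)\,\omega'(\gamma), \tag{2.4}
$$
and the remaining claims follow from (2.1) and (2.2). ∎

We may therefore define $F_1$ by $\partial_tF_1=[\omega_t]_1$. The coefficient of $\lambda_1$ in $\Xi_b$ is $\mathfrak b^2-\frac12$, so
$$
dF_1=-\frac1{24}\sum_\alpha\Bigl(d\log q_{\alpha,1}+\bigl(\mathfrak b^2-\tfrac12+12E_{\alpha\alpha}(0,0)\bigr)du_\alpha\Bigr). \tag{2.5}
$$

Next we vary the polarisation. Let $S$ be a symmetric matrix, and replace $\mathcal A_i$ by $\mathcal A_i-2\pi\mathrm i\,\varepsilon\sum_jS_{ij}\mathcal B_j$, with $\varepsilon^2=0$. A dot denotes the variation at fixed $P$. Put
$$
\Box=\tfrac12\sum_{i,j}S_{ij}\partial_{a_i}\partial_{a_j},\qquad (f,f')=\sum_{i,j}S_{ij}\,\partial_{a_i}f\,\partial_{a_j}f' .
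$$

**Lemma 2.3 (Heat equation).** *At fixed $a_i$ and $x_i$, the series $Z=\exp\sum_h\hbar^{2h-2}F_h$ changes to $Z+\varepsilon\hbar^2\Box Z$, up to a factor constant on the leaf.*

*Proof.* We have $\dot K=2\sum S_{ij}\omega_{a_i}\omega_{a_j}$ and $\dot a=-Sa^D$. Cutting one edge in Definition 2.1 gives, for $h\ge2$,
$$
\dot F_h=\Box F_{h-1}+\frac12\sum_{h'=1}^{h-1}(F_{h'},F_{h-h'}). \tag{2.6}
$$
By (2.4) and (2.5), this also holds for $h=1$ up to a constant. Likewise $\dot F_0=-\frac12(F_0,F_0)$ up to a constant. Finally, the variation of a function $f$ at fixed $a_i,x_i$ is $\dot f+(F_0,f)$. ∎

## 3. The Weber curve and the refined Euler characteristic

We now compute the local model for a node, namely $n=0$ and $P=x^2/4-\nu$.

Here $E$ and the transform of $\omega_\nu=-dx/2y$ are independent of $\nu$. So (2.3) shows that $E$ has the form required in G3, with $R$ proportional to $\widehat{dx/y}$. Euler's beta integral gives
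$$
\widehat{dx/y}=\sqrt{-2}\,R,\qquad R=\frac{\widetilde\Gamma(2/\psi)}{\widetilde\Gamma(1/\psi)^2},\qquad
\frac{\widehat{x^{2k}dx/y}}{\widehat{dx/y}}=\binom{2k}k\nu^k\prod_{j=1}^k\frac{j\psi}{1+j\psi}. \tag{3.1}
$$
In particular $q=-\frac\nu2\frac\psi{1+\psi}\widehat{dx/y}$. Then G3 yields
$$
\Xi_b\,\Omega_{h,l}(\omega_\nu,\dots,\omega_\nu)=(-1)^{h-1+l}\nu^{2-2h-l}\,\mathsf C, \tag{3.2}
$$
where
$$
\mathsf C:=\Lambda(b)\Lambda\bigl(-\tfrac b{1+b}\bigr)\Lambda(1)\exp\Bigl(\sum_d\frac{(-1)^{d-1}}d\kappa_d\Bigr).
$$
With $\mathcal S(w)=\frac{\sinh(w/2)}{w/2}$, define
$$
C_h(j_1,\dots,j_k)=\int_{\overline{\mathcal M}_{h,k}}\frac{\mathsf C}{\prod_i(1+j_i\psi_i)},\qquad
\sum_{h\ge0}s_hw^{2h}=\frac1{\mathcal S(\beta^{1/2}w)\,\mathcal S(\beta^{-1/2}w)} .
$$

**Proposition 3.1.**

1. *If $k\ge1$ and the $j_i$ are positive integers with $\sum_ij_i<2h-2+k$, then $C_h(j_1,\dots,j_k)=0$.*
2. *For $h\ge1$, $C_h(0)=(-1)^h(2h-2)!\,s_h$.*

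*Proof.* Put $\theta=(1+b)/b$. Both claims are polynomial in $\mathfrak b^2=-1/(\theta(1-\theta))$, so we may take $\theta\in(0,1)$ irrational. Run ordinary topological recursion on the $v$-line, with
$$
X=X_0+X_1=-\theta\log v-(1-\theta)\log(1-v),\qquad\omega_{0,1}=v\,dX .
$$
The only critical point is $v=\theta$. Take Laplace transforms with $e^{-X}$ in place of $P$. The beta integral gives the $R$-matrix and dilaton series
$$
R=\frac{\widetilde\Gamma(\theta/\psi)\,\widetilde\Gamma((1-\theta)/\psi)}{\widetilde\Gamma(1/\psi)},\qquad\widehat{v\,dX}=\sqrt{\theta(1-\theta)}\,\frac{\psi R}{1+\psi}.
$$
By G3, the formula of [Eyn14, DOSS14] therefore reads
$$
\omega_{h,k}=(\theta(1-\theta))^{1-h}\sum_{d_1,\dots,d_k}\int_{\overline{\mathcal M}_{h,k}}\mathsf C\prod_i\psi_i^{d_i}\cdot\prod_id\Bigl((-\partial_X)^{d_i}\frac1{v_i-\theta}\Bigr). \tag{3.3}
$$
On the other hand, [ABDKS24, Proposition 3.1] gives
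$$
\begin{aligned}
\omega_{h,k}=(-1)^{k-1}[\hbar^{2h-2+k}]\prod_i\Bigl(\sum_{r\ge0}\bigl(d_i\tfrac1{dX(v_i)}\bigr)^r[u_i^r]\,&e^{-u_i(\mathcal S(u_i\hbar\partial_v)\widetilde X-X)(v_i)}\Bigr)\\
\times\sum_{k\text{-cycles }\pi}\prod_i&\frac{dv_i}{v_i-v_{\pi(i)}+\frac\hbar2(u_i+u_{\pi(i)})},
\end{aligned}\tag{3.4}
$$
where
$$
\widetilde X=\widetilde X_0+\widetilde X_1=\mathcal S(\hbar\partial_v/\theta)^{-1}X_0+\mathcal S(\hbar\partial_v/(1-\theta))^{-1}X_1 .
$$

For (1), scale all the $v_i$ by $\lambda\to\infty$. In (3.4), each power of $\hbar$ comes with a factor $\lambda^{-1}$. Hence $\omega_{h,k}/\prod_idX(v_i)=O(\lambda^{-(2h-2+k)})$.

Now expand (3.3) at infinity in the local coordinate $e^X$. The coefficient of $e^{jX}$ in $1/(v-\theta)$ is a non-zero multiple of $\binom{(1-\theta)j-1}{j-1}\ne0$. So the coefficient of $\prod_ie^{j_iX(v_i)}dX(v_i)$ is a non-zero multiple of $C_h(j_1,\dots,j_k)$. This proves (1).

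For (2), let $\Psi=\int_\infty^v\omega_{h,1}$. The terms of (3.3) with $d_1>0$ vanish at $v=0$ after integration, so
$$
\operatorname{Res}_{v=0}\Psi\,dX=(\theta(1-\theta))^{1-h}C_h(0).
$$
Put $Y=\widetilde X-X$. By (3.4),
$$
\Psi=[\hbar^{2h}]\Bigl(-\int_\infty^vY\,dv+\frac{Y^2}2\frac{dv}{dX}\Bigr)+\partial_X(\text{a rational function}).
$$
Only the terms bilinear in $X_0$ and $X_1$ contribute to the residue. After integration by parts, they sum to
$$
-[\hbar^{2h}]\operatorname{Res}_{v=0}\Bigl(\int^v\widetilde X_1\,dv\Bigr)d\widetilde X_0
=\theta(1-\theta)(2h-2)!\,[w^{2h}]\frac1{\mathcal S(w/\theta)\,\mathcal S(w/(1-\theta))}.
$$
Here the primitives of the positive-order terms in $\hbar$ vanish at infinity. Since $(1-\theta)/\theta=-\beta$, claim (2) follows. ∎

*Proof of Theorem 3.* By [GLN23], $c(T^{\log})=\Lambda(-1)\exp(-\sum_d\kappa_d/d)$. So the integrand of Theorem 3 is $\mathsf C$ with the sign of its odd-degree part reversed. By (3.2), its integral over $\overline{\mathcal M}_{h,k}$ is $[\omega_\nu,\dots,\omega_\nu]_h$ at $\nu=1$.

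By Lemma 2.2, this equals $(-1)^{k-1}(2h-3+k)!\,s_h$. The starting values are Proposition 3.1(2) for $h\ge1$, and the point $\overline{\mathcal M}_{0,3}$ for $h=0$. Finally, the closed formula in [CGGO26, Theorem 4] can be written
$$
\chi_{g,n}(b)=\tfrac12(-1)^{n-1}(2g-3+n)!\,(1+b)^g\,[w^{2g}]\Bigl(e^{-\mathfrak bw/2}\sum_hs_hw^{2h}\Bigr).
$$
Expanding the exponential gives the theorem. ∎

## 4. Degenerations

From now on $n\ge1$. This section describes $dF_h$, the differential along the leaves, as $P$ degenerates. Its components are the $[\omega_t]_h$ with $t\in\{a_i,x_i\}$.

### 4.1. Smooth curves

**Lemma 4.1.** *For $h\ge1$ and a locally constant polarisation, $dF_h$ is holomorphic on the whole smooth locus.*

*Proof.* By Hartogs' theorem, two situations need to be considered.

*Two critical points collide.* Near them, write $-\log P=t^3/3-\tau t+\text{const}$. Apply G1 with $E^0$ coming from $dt\,dt'/(t-t')^2$. With $q^0=-\psi\,\widehat{dt}$ and legs $\widehat{dt}$, $\widehat{t\,dt}$, the $E^0$-sum is the shifted Witten 3-spin class [PPZ15, DNOPS19]. This class is polynomial in $\tau$.

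We have $\widehat{f(t)(t^2-\tau)dt}=\psi\,\widehat{df}$. So the transform of any holomorphic form is a combination of the $\psi^j\widehat{dt}$ and $\psi^j\widehat{t\,dt}$ with holomorphic coefficients. This applies to the legs, to the remaining edges and to $q$.

Up to an invertible factor, $q=q^0+f$ with $f_1/q^0_1=O(\sqrt\tau)$. By G2, $[\omega_t]_h$ is then a series of functions holomorphic in $\tau$. The series converges uniformly on small circles around $\tau=0$, so its sum is holomorphic.

*The coefficient $p_2$ tends to zero.* One zero $x_*$ and one critical point $\alpha$ of $P$ escape to infinity at rate $1/p_2$. The function $w=(1/x-1/x_*)^{1/2}$ is a local coordinate on $\Sigma$, uniformly in $p_2$, and
$$
K=\frac{dw\,dw'}{(w-w')^2}+\frac{dw\,dw'}{(w+w')^2}+\text{holomorphic}. \tag{4.1}
$$
Near $\alpha$, the function $p_2^{-1/2}w$ has a non-degenerate limit as a function of $\zeta$. The singular part of (4.1) is scale invariant, so all edge and leg factors stay bounded. Meanwhile $p_2^{3/2}q_\alpha$ has a limit with non-zero linear term. Graphs using the colour $\alpha$ therefore tend to zero, and $dF_h$ is continuous at $p_2=0$. ∎

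### 4.2. Nodal curves

At a general point of the discriminant, exactly two zeros of $P$ meet and the critical points remain simple. Choose an integral polarisation in which $\mathcal A_1$ is a circle around these two zeros, and only $\mathcal B_1$ enters the disc it bounds. The $\mathcal A$-period matrix stays invertible at the nodal curve. So the $a_i,x_i$ remain coordinates on leaves, and the discriminant is $a_1=0$.

**Lemma 4.2 (Gap).** *For $h\ge1$, the form $dF_h-(2h-2)!\,s_h\,a_1^{1-2h}da_1$ is holomorphic at $a_1=0$.*

*Proof.* By the Morse lemma, $P=\xi^2/4-\rho$ in a coordinate $\xi$ on the disc. Let $\alpha$ be the critical point $\xi=0$. Take $\mathcal A_1$ on the sheet $y\sim-\xi/2$.

Consider a form $\omega=\varphi(\xi)d\xi/y$, with $\varphi$ holomorphic in $\xi$ and in the parameters. Partial fractions in (3.1) give, as formal series in $\rho$,
$$
\frac{\widehat\omega_\alpha}{\widehat{d\xi/y}}=-\frac1{4\pi\mathrm i}\oint_{\mathcal A_1}\omega+\sum_{j\ge1}\frac{c_j}{1+j\psi},\qquad c_j=O(\rho^j). \tag{4.2}
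$$
Call a series $\sum_{j\ge1}c_j/(1+j\psi)$ with $c_j=O(\rho^j)$ *small*.

Away from the node, $K$ is holomorphic in the parameters, since it is an algebraic kernel corrected by the inverse of the $\mathcal A$-period matrix. Let $K^0$ be the kernel of the Weber curve $y^2=\xi^2/4-\rho$. By Cauchy's formula,
$$
K-K^0=\varphi(\xi,\xi')\,\frac{d\xi\,d\xi'}{yy'}
$$
with $\varphi$ holomorphic, including at $\rho=0$. This difference has zero $\mathcal A_1$-periods, and so does $K(\cdot,w)$ for $w$ outside the disc.

Apply G1 to $K^0$. By (4.2), every remaining half-edge at $\alpha$ carries $\widehat{d\xi/y}$ times a small series. Similarly,
$$
q_\alpha=\widehat{d\xi/y}\,\Bigl(-\frac{a_1}2\frac\psi{1+\psi}+f\Bigr),
$$
where $a_1/\rho$ is invertible and $f$ is small, with $f(0)=0$ and $f=O(\rho^2)$. The expansion in $f$ given by G2 thus converges $\rho$-adically.

A vertex of colour $\alpha$ and genus $h'$ with $k\ge1$ small insertions now contributes terms
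$$
O\bigl(\rho^{\,2-2h'-k+\sum j_i}\bigr)\,C_{h'}(j_1,\dots,j_k).
$$
By Proposition 3.1(1), none of them has a pole. Vertices of other colours are regular. For $h\ge2$, the only polar term of $F_h$ is therefore the single vertex with no insertion. That term is the Weber free energy at $\nu=a_1$, whose derivative is given by (3.2) and Proposition 3.1(2).

For $h=1$, use (2.5) with $E_{\alpha\alpha}(0,0)=\frac18+O(\rho)$. The residue is $-(2+\mathfrak b^2)/24=s_1$. ∎

### 4.3. Small masses

**Lemma 4.3.** *Fix general $x_i,H,p$, and use cycles avoiding small discs around the $x_i$. Replace $m$ by $\epsilon m$ and let $\epsilon\to0$. Then $dF_h=O(\epsilon^{3-2h})$ for $h\ge2$, and $dF_1$ has a limit independent of $m$.*

*Proof.* The curve $\Sigma$ stays smooth. One zero $x_*$ and one critical point $\alpha_i$ of $P$ approach each $x_i$. In the coordinate $t=H_i(x-x_i)/(\epsilon m_i)^2$,
$$
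P=\frac{H_i^2}{(\epsilon m_i)^2}\Bigl(\frac{1+t}{t^2}+O(\epsilon^2)\Bigr).
$$
So $q_{\alpha_i}=\epsilon m_i(q^*+O(\epsilon))$ for a universal series $q^*$.

Apply (4.1) with $w=(x-x_*)^{1/2}$. It shows that $E_{\alpha_i\alpha_i}$ is universal up to $O(\epsilon)$, and that edges from $\alpha_i$ to other colours are $O(\epsilon)$. Hence
$$
F_h=\gamma_h\sum_i(\epsilon m_i)^{2-2h}+O(\epsilon^{3-2h})
$$
locally uniformly, for a constant $\gamma_h$. The leading term is constant on leaves. The claim for $h=1$ follows from (2.5). ∎

## 5. Virasoro and Heisenberg systems

This section constructs the differentials $\mathcal J_g$ and finds their behaviour at a node. It uses no intersection theory.

### 5.1. The Miura transformation

Let $U\subset\mathbb C$ be open. Indices range over $g\in\frac12\mathbb Z_{\ge0}$ and $k\ge1$, and we call $2g-2+k$ the *level*.

A *Heisenberg system* on $U$ is a family of correlators with cumulants
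$$
\langle J(\xi_1)\cdots J(\xi_k)\rangle^{\rm c}=\sum_g\hbar^{2g-2+k}W_{g,k}+\frac{\delta_{k,2}}{2(\xi_1-\xi_2)^2},
$$
where the $W_{g,k}$ are symmetric and holomorphic on $U^k$. We write $y=W_{0,1}$ and $\mathcal J_g=W_{g,1}d\xi$.

A *Virasoro system* is a family of symmetric meromorphic correlators of a field $T$, with cumulants $\sum_g\hbar^{2g-2}T_{g,k}$. Its only poles are those prescribed by
$$
T(\xi)T(\xi')\sim\frac{c/2}{(\xi-\xi')^4}+\frac{2T(\xi')}{(\xi-\xi')^2}+\frac{\partial T(\xi')}{\xi-\xi'},\qquad c=1-6\mathfrak b^2 .
$$
By Wick's theorem, $T={:}J^2{:}+\mathfrak b\,\partial J$ sends Heisenberg systems to Virasoro systems. This map commutes with the coordinate changes
$$
J\mapsto\varphi'J(\varphi)-\frac{\mathfrak b}2\frac{\varphi''}{\varphi'},\qquad T\mapsto\varphi'^2\,T(\varphi)+\frac c{12}\{\varphi,\xi\}.
$$

**Lemma 5.1.** *If $y$ is holomorphic and nowhere zero on $U$, every Virasoro system with $T_{0,1}=y^2$ comes from a unique Heisenberg system with $W_{0,1}=y$. The same holds for first-order deformations.*

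*Proof.* Expand $T_{g,k}$ in connected diagrams. At most $k$ blocks of a diagram are equal to $y$, unless $(g,k)=(0,1)$. Counting powers of $\hbar$ then gives
$$
T_{g,k}=W_{g,k}\prod_j2y(\xi_j)+(\text{terms involving only }W\text{'s of lower level}). \tag{5.1}
$$
The poles of $T_{g,k}$ are determined by $T_{g,k-1}$. So if two Virasoro systems agree below some level, their difference at that level is holomorphic. Hence (5.1) can be solved uniquely, level by level. ∎

In every term of (5.1), the genera of the factors add up to at most $g$. The inverse map has the same property.

### 5.2. Ward identities

Let $\mathcal L_x$ denote the infinitesimal action on the fields of the vector field $\frac1{x-\xi}\partial_\xi$. Set
$$
\mathcal W_x=\frac{P_\infty(x)}{\hbar^2}+\sum_i\Bigl(\frac{\Delta_i}{(x-x_i)^2}+\frac{\partial_{x_i}}{x-x_i}\Bigr)+\mathcal L_x ,
$$
with derivatives taken at fixed $a$. For products $\mathcal O$ of $T$'s, define recursively
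$$
Z\,\langle T(x)\,\mathcal O\rangle=\mathcal W_x\bigl(Z\langle\mathcal O\rangle\bigr). \tag{5.2}
$$
These are the usual Ward identities for primary fields at the $x_i$ and a Whittaker vector at infinity. They define a Virasoro system on $\mathbb C\setminus\{x_1,\dots,x_n\}$, with $T_{0,1}=P$.

Lemma 5.1 now gives $\mathcal J_{1/2}=-\frac{\mathfrak b}2d\log y$ and meromorphic differentials $\mathcal J_g$ on $\Sigma$. They have the form
$$
\mathcal J_g=\sum_i\frac{\partial_{x_i}F_g}{x-x_i}\,\frac{dx}{2y}+(\text{terms in the }x_i\text{-derivatives of the }F_h,\ h<g). \tag{5.3}
$$
Each term has weight at most $g$, where $F_h$ has weight $h$.

For $g\ge1$, the form $\mathcal J_g$ is regular over the $x_i$. To see this, suppose that the $W$'s of lower level, other than $W_{0,1}$ and $W_{1/2,1}$, are regular there. The two exceptions account for the double pole $\Delta_i$. So (5.1) shows that $W_{g,k}\prod_j2y(\xi_j)$ has at most simple poles, and these cancel on dividing by the $y(\xi_j)$. For $p_2\ne0$, the same induction with $T_{g,k}=O(1/\xi_j)$ gives regularity over infinity.

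**Lemma 5.2.** *Identity (5.2) also holds when $\mathcal O$ contains factors $J$.*

*Moreover, let $g\ge1$, and let $\gamma\subset U$ be a loop with $\oint_\gamma y\,dx$ independent of the $x_i$. Suppose that $\oint_\gamma\mathcal J_{g'}=0$ for $1\le g'<g$. Then, integrating in the first variable,*
$$
\oint_\gamma W_{g',k}=0\quad(g'<g,\ k\ge2),\qquad
\oint_\gamma W_{g,2}(\cdot,\xi)=\frac1{2y(\xi)}\sum_i\frac{\partial_{x_i}\oint_\gamma\mathcal J_g}{\xi-x_i}. \tag{5.4}
$$

*Proof.* Fix $x\in U$, and evaluate the difference of the two sides of (5.2) on products of $J$'s. After multiplication by $\hbar/Z$, it is a first-order deformation of the Heisenberg system on $U\setminus\{x\}$. The induced deformation of the Virasoro system is zero. So the difference vanishes by Lemma 5.1.

Now put $\Pi=\oint_\gamma J$. Since $\mathcal L_x\Pi=0$, inserting $1+\varepsilon\Pi$ gives the system attached to $Z(1+\varepsilon\langle\Pi\rangle)$. This insertion changes $W_{g'+1/2,k}$ by $\varepsilon\oint_\gamma W_{g',k+1}$. It changes $\log Z$ by a constant plus $\varepsilon\hbar^{2g-1}\oint_\gamma\mathcal J_g+\cdots$, a term of genus $g+\frac12$. Comparing the two descriptions gives (5.4). ∎

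### 5.3. Local models

Let $\omega_{g,k}$ now denote the refined topological recursion correlators of the Airy or Weber curve, as in [CGGO26, §5]. In the Weber case they depend on a parameter $\mu$. Then $W_{g,k}=\omega_{g,k}/\prod_jdx(z_j)$ is a Heisenberg system on $\Re z>0$, respectively on $0<|z|<1$.

In both cases the recursion kernel is
$$
\frac{dx(z_1)}{4y(z_1)\,(x(z_1)-x(z))\,dx(z)}.
$$
Evaluating the residues at $z=z_j$, and checking the unstable terms directly, turns the recursion into
$$
\Bigl\langle T(x)\prod_jJ(\xi_j)\Bigr\rangle=\bigl(\hbar^{-2}P_\infty(x)+\mathcal L_x\bigr)\Bigl\langle\prod_jJ(\xi_j)\Bigr\rangle. \tag{5.5}
$$
Here $P_\infty=2x$, respectively $P_\infty=x^2/4-1+\mu\hbar\mathfrak b/2$.

The *Airy model* is the first of these systems. The *Weber model* is the second with $\mu=0$, rescaled so that $P_\infty=x^2/4-\nu$. By (5.5), their Virasoro systems extend to all of $\mathbb C$, polynomially in $\nu$.

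We use the following results of [KO23, KO25], collected in [CGGO26, Theorem 5.4]. The stable correlators have no residues. In the Weber model, for integer $g\ge1$,
$$
\int_{z=0}^{\infty}\mathcal J_g=(2g-2)!\,s_g\,\nu^{1-2g}. \tag{5.6}
$$

**Lemma 5.3.** *Consider a Virasoro system on a disc $\mathbb D$ centred at $0$, with $T_{1/2,1}=0$, depending holomorphically on parameters.*

1. *If $T_{0,1}=2\xi$, then $\mathcal J_g$ has no residue at $\xi=0$ for $g\ge1$.*
2. *Let $T_{0,1}=\xi^2/4-\nu$, with $\nu$ a parameter near $0$, and let $g\ge1$ be an integer. Suppose that near $\partial\mathbb D$, on the sheet $y\sim-\xi/2$, the period $\oint W_{g',k}$ vanishes whenever $g'<g$ and $(g',k)\ne(0,1),(\frac12,1)$. Then, along a path through the neck from that boundary circle to the other one,*
$$
\int\mathcal J_g=(2g-2)!\,s_g\,\nu^{1-2g}+O(\log\nu).
$$

*Proof.* We realise the system, up to the required level, as a random coordinate change of the model.

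Let $v(\xi)$ be a formal random function with cumulants $\sum_g\hbar^{2g-2+2k}v_{g,k}$. Here the $v_{g,k}$ are symmetric and holomorphic on $\mathbb D^k$, and $v_{0,1}=0$. This means that averages of products of derivatives of $v$ are defined by the moment–cumulant formula. Apply $\varphi=\xi+v$ to the model, expand in $v$, and average. The operator product expansions and the Miura relation are linear in the correlators, so they persist.

A new $k$-point cumulant is a sum of connected diagrams. Each has $j\le k$ model cumulants, and cumulants of $v$ of orders $k_i$ with $\sum_i(k_i-1)\ge j-1$. Counting powers of $\hbar$ shows that we obtain a Heisenberg system $W'$ and a Virasoro system $T'$, with
$$
T'_{g,k}=\mathcal D^{\otimes k}v_{g,k}+(\text{terms involving only }v\text{'s of lower level}),\qquad\mathcal Dv:=2y\,(yv)' .
$$
The periods of the $W'_{g,k}$ are those of the model. The differential $\mathcal J'_g$ differs from the model one by an exact form. A primitive is the $\hbar^{2g}$-coefficient of the average of
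$$
\hbar\int_\xi^{\varphi(\xi)}\langle J\rangle-\frac{\hbar\mathfrak b}2\log\varphi' ,
$$
and near $\partial\mathbb D$ it is holomorphic in the parameters.

Suppose $T$ and $T'$ agree below some level. At that level, each difference $D=T_{g',k}-T'_{g',k}$ is holomorphic, and it equals $(W_{g',k}-W'_{g',k})\prod_j2y(\xi_j)$.

In case (1), $\mathcal D=4\xi\partial_\xi+2$ is invertible on holomorphic functions. So every level can be matched, and the claim follows from the Airy model.

In case (2), the equation $\mathcal Dv=f$ has the holomorphic solution
$$
v=\frac1y\int_{2\sqrt\nu}^\xi\frac{f\,d\xi}{2y}
$$
whenever $\oint f\,d\xi/y=0$. This solution is unique, hence single-valued in $\nu$. It is $O(\log\nu)$ near $\partial\mathbb D$, hence holomorphic at $\nu=0$. Solving in one variable at a time, the hypothesis lets us match all levels below $2g-1$.

It follows that $\mathcal J_g-\mathcal J'_g=D\,d\xi/2y$ with $D$ holomorphic. The integral of this form is $O(\log\nu)$. The exact form contributes a bounded term, and so do the two tails of (5.6) outside $\mathbb D$. ∎

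Near a simple zero, or near two colliding zeros, $P\,dx^2$ takes the normal form $2\xi\,d\xi^2$ or $(\xi^2/4-\nu)d\xi^2$, holomorphically in the parameters [HM79]. So the lemma applies to the systems (5.2). In particular, each $\mathcal J_g$ with $g\ge1$ has no residues and defines a class in $H^1(\Sigma)$.

## 6. The period equations

We now prove Theorem 2.

The correlators (5.2) are even in $\hbar$, so Lemma 5.1 gives $\sigma^*\mathcal J_g=(-1)^{2g+1}\mathcal J_g$. Since $\sigma$ acts on $H^1(\Sigma)$ by $-1$, equation (1.4) holds for $g\notin\mathbb Z$.

Let $g\ge1$ be an integer, and assume (1.4) in lower genus for all smooth $P$ and all polarisations. Define $\eta\in H^1(\Sigma)$ by
$$
\eta(\mathcal A_i)=\oint_{\mathcal A_i}\mathcal J_g,\qquad\eta(\mathcal B_i)=\oint_{\mathcal B_i}\mathcal J_g-\partial_{a_i}F_g .
$$
We show that $\eta=0$ in four steps.

**Step 1: $\eta$ is independent of the polarisation.** It depends only on the span of the $\mathcal A_i$, and the admissible spans form a connected set. So it suffices to treat the variation of Lemma 2.3.

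After normalisation, the correlators $(1+\varepsilon\hbar^2\Box)(Z\langle\prod J\rangle)$ form a Heisenberg system. Since $\Box$ commutes with $\mathcal W_x$, Lemmas 2.3 and 5.1 identify it with the system of the new polarisation. With $\mathcal J_0=y\,dx$, this gives
$$
\dot{\mathcal J}_g=\Box\mathcal J_{g-1}+\sum_{h=1}^g(F_h,\mathcal J_{g-h}).
$$
By the induction hypothesis and (2.6),
$$
\oint_{\mathcal A_i}\dot{\mathcal J}_g=2\pi\mathrm i\sum_jS_{ij}\partial_{a_j}F_g,\qquad
\oint_{\mathcal B_i}\dot{\mathcal J}_g=\partial_{a_i}\dot F_g+(F_g,\partial_{a_i}F_0).
$$
These are also the variations of the functional $\mathcal A_i\mapsto0$, $\mathcal B_i\mapsto\partial_{a_i}F_g$. Hence $\dot\eta=0$.

**Step 2: $\eta$ extends across the discriminant.** In the leaf coordinates $H_i,x_i$, write
$$
\eta=\sum_i\bigl(f_i\,[\partial_{H_i}y\,dx]+\tilde f_i\,[\partial_{x_i}y\,dx]\bigr).
$$
We have $\sum dH_i\wedge dx_i=\sum da_i\wedge da_i^D$. So these $2n$ classes form a basis with constant intersection matrix, and the coefficients are bilinear in the periods of $\eta$ and of the basis. By Step 1 and Lemma 4.1, the functions $f_i,\tilde f_i$ are single-valued and holomorphic on the smooth locus.

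Near a general point of the discriminant, use the polarisation of §4.2. The system (5.2) involves only $x_i$-derivatives of $\log Z$, so it is holomorphic at $a_1=0$ by Lemma 4.2. Hence $\eta$ is bounded on every basis cycle other than $\mathcal B_1$.

By the induction hypothesis and (5.4), Lemma 5.3(2) applies with $\nu=a_1$. The resulting polar term of $\oint_{\mathcal B_1}\mathcal J_g$ is exactly that of $\partial_{a_1}F_g$ in Lemma 4.2. Thus $\eta(\mathcal B_1)=O(\log a_1)$.

The periods of the basis classes are also $O(\log a_1)$. So $f_i$ and $\tilde f_i$ are $O(\log^2a_1)$. By the theorems of Riemann and Hartogs, they extend holomorphically to all of $\mathcal P$.

**Step 3: Liouville's theorem.** Fix the $x_i$ and $m$. Then $f_i,\tilde f_i$ are entire functions of $(H,p)\in\mathbb C^{n+3}$. The system (5.2) is invariant under $(P,\hbar)\mapsto(\lambda^2P,\lambda\hbar)$, so
$$
\begin{aligned}
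f_i(m,\lambda^2H,\lambda^2p)&=\lambda^{2-2g}f_i(m/\lambda,H,p),\\
\tilde f_i(m,\lambda^2H,\lambda^2p)&=\lambda^{-2g}\tilde f_i(m/\lambda,H,p).
\end{aligned}
$$

Let $g\ge2$, and let $(H,p)$ be general. By Lemma 4.3 and the weight bound in (5.3), the periods of $\eta$ at $(m/\lambda,H,p)$ are $O(\lambda^{2g-3})$. The periods of the basis stay bounded. So $f_i$ and $\tilde f_i$ tend to zero along a general complex line through the origin. They therefore vanish identically.

**Step 4: genus one.** For $g=1$, the same argument gives $\tilde f_i=0$. It also shows that $f_i$ is constant on each general line, with a value independent of $m$. All these lines meet at the origin, so $f_i$ depends only on $x_1,\dots,x_n$.

It remains to see that $\vartheta=\sum_if_i\,dx_i$ is closed. Choose the $\mathcal A_j$ over disjoint loops in the plane. At fixed $a$, put
$$
Y_j=\sum_i\frac{\partial a_j}{\partial H_i}\,\partial_{x_i}.
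$$
Since $\partial_{x_i}a_k^D=\partial_{a_k}H_i$, we have $Y_ja_k^D=\delta_{jk}$. So the $Y_j$ form a commuting frame. Moreover $\oint_{\mathcal A_j}\mathcal J_1=2\pi\mathrm i\,\vartheta(Y_j)$, and (5.4) gives
$$
\oint_{\mathcal A_k}\oint_{\mathcal A_j}W_{1,2}=(2\pi\mathrm i)^2\,Y_k\bigl(\vartheta(Y_j)\bigr)\qquad(j\ne k).
$$
The left side is symmetric in $j$ and $k$, so $d\vartheta=0$. By (5.3), subtracting a primitive of $\vartheta$ from $F_1$ makes $\eta$ vanish. This change preserves Lemmas 2.3 and 4.1–4.3, as well as the scaling invariance. The induction is complete. ∎

## 7. The refined volumes and lattice point counts

We deduce Theorem 1 by showing that the generating series of the refined correlators also solves the $\mathcal A$-period equations.

Take the Airy system of §5.3, or the Weber system with $\mu=-1$. By [CGGO26, Proposition 5.1], the two Laplace transforms in Theorem 1 equal
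$$
\frac{(1+b)^g}2\,\frac{\omega_{g,n}}{dz_1\cdots dz_n}. \tag{7.1}
$$

### 7.1. Inserting sources

Let $r_1,\dots,r_n$ be formal variables, and write $\int_D=2\sum_ir_i\int_\infty^{x_i}$. Set
$$
\begin{aligned}
W^r_{g,k}&=\sum_{l\ge0}\frac1{l!}\Bigl(\int_D\Bigr)^lW_{g,k+l}+\delta_{g,0}\delta_{k,1}\sum_i\frac{r_i}{x-x_i},\\
\log Z_r&=\frac2{\hbar^2}\sum_{i<j}r_ir_j\log(x_i-x_j)+\sum_{g,\;l\ge1}\frac{\hbar^{2g-2}}{l!}\Bigl(\int_D\Bigr)^lW_{g,l}.
\end{aligned}
$$
In the second line, arbitrary primitives are used for $W_{0,1}$ and $W_{1/2,1}$. All the other integrals converge.

**Lemma 7.1.** *The Heisenberg system $W^r$ satisfies the Ward identities (5.2) for $Z_r$, with*
$$
m_i=r_i-\frac{\hbar\mathfrak b}2,\qquad\text{and, in the Weber case,}\qquad\nu=1+\sum_ir_i+\frac{\hbar\mathfrak b}2. \tag{7.2}
$$
*Moreover, $\oint_{\mathcal A_i}\hbar\langle J\rangle\,dx=2\pi\mathrm i\,r_i$.*

*Proof.* Take cumulants in (5.5) and apply $\int_D$ to some of the variables. The action of $\mathcal L_x$ on $J(\xi_j)$ is a total derivative in $\xi_j$. It follows that, in the new system, $\langle T(x)\prod_jJ(\xi_j)\rangle$ is rational in $x$, with finite poles only at the $x_i$ and $\xi_j$. We identify its principal parts.

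At $\xi_j$ they are given by $\mathcal L_x$. At $x_i$ we have $J=\frac{r_i/\hbar}{x-x_i}+J^{\rm reg}$, so
$$
T(x)\sim\frac{r_i^2/\hbar^2-\mathfrak br_i/\hbar}{(x-x_i)^2}+\frac{2r_i}\hbar\,\frac{J^{\rm reg}(x_i)}{x-x_i}.
$$
The first numerator is $\Delta_i$. By construction, inserting $\frac{2r_i}\hbar J^{\rm reg}(x_i)$ acts on $Z_r\langle\mathcal O\rangle$ as $\partial_{x_i}$.

At infinity, the polynomial part is unchanged in the Airy case. In the Weber case,
$$
\hbar\langle J\rangle=-\frac x2+\frac{1+\sum_ir_i}x+O(x^{-2}),
$$
which gives the stated value of $\nu$. The period is the residue at $x_i$. ∎

### 7.2. Proof of Theorem 1

Use the circles $\mathcal A_i$ of §1.1. The function $y$ has winding number zero along each of them. So Theorem 2 gives
$$
\oint_{\mathcal A_i}\hbar\langle J\rangle\,dx=2\pi\mathrm i\,a_i . \tag{7.3}
$$
At the undeformed curve, the matrix $\oint_{\mathcal A_i}\frac{dx}{2y(x-x_j)}$ is diagonal and invertible. By the implicit function theorem and (5.3), equations (7.3) determine all the $\partial_{x_i}F_h$ recursively. They also show that these functions are holomorphic on a full neighbourhood of $a=m=0$, $\nu=1$.

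We may therefore substitute $a=r$ and (7.2) into $\partial_{x_i}\log Z$, and expand in $r$ and $\hbar$. By Lemma 7.1, the series $\partial_{x_i}\log Z_r$ solve the same recursion. Hence the two agree.

Let $\partial_{\mathsf e_i}$ and $\partial_{\mathsf c}$ be the constant vector fields defining $\mathsf e_i$ and $\mathsf c$. Under the substitution, $\partial_{r_i}$ becomes $2\partial_{\mathsf e_i}$, and the $\hbar$-shift in (7.2) is $\exp(-\hbar\mathfrak b\,\partial_{\mathsf c})$. Extract the coefficient of $\hbar^{2g-2}r_1\cdots r_n$ and differentiate in the remaining $z_i$. At the undeformed curve, this gives
$$
\frac{\omega_{g,n}}{dz_1\cdots dz_n}=\sum_{2h+l=2g}\frac{(-\mathfrak b)^l}{l!}\,\partial_{\mathsf e_1}\cdots\partial_{\mathsf e_n}\,\partial_{\mathsf c}^{\,l}\,\partial_{z_1}\cdots\partial_{z_n}F_h .
$$
The correction to $F_1$ is killed by $\partial_{\mathsf e_1}$. Since $2h-2+n+l=2g-2+n>0$, Lemma 2.2 identifies each derivative on the generic locus with
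$$
\partial_{z_1}\cdots\partial_{z_n}[\mathsf e_1,\dots,\mathsf e_n,\mathsf c,\dots,\mathsf c]_h .
$$
Finally, $(1+b)^g(-\mathfrak b)^l=(1+b)^hb^l$. Together with (7.1), this proves Theorem 1. ∎

## Appendix A. The two-holed cross-cap

As a check on the normalisations, we evaluate (1.3) for $(g,n)=(\frac12,2)$ in the Airy case. Here $I_{1/2,2}=\frac b2[\mathsf e_1,\mathsf e_2,\mathsf c]_0$, an integral over $\overline{\mathcal M}_{0,3}$. By Lemma 2.2, its $x_i$-derivatives are third derivatives of the $H_i$.

Expand $y=-\sqrt P$ around the undeformed curve and solve the period equations for $H$. Then the coefficient of $m_1^2a_2$ in $\partial_{z_2}F_0=z_2H_2$ is
$$
-\frac{2(z_1^2+z_2^2)}{z_1^2(z_2^2-z_1^2)^2}=\partial_{z_2}\,\frac{2z_2}{z_1^2(z_2^2-z_1^2)} .
$$
Adding the term with the indices exchanged gives
$$
\partial_{z_1}\partial_{z_2}I_{1/2,2}=\frac b4\,\partial_{z_1}\partial_{z_2}\,\frac{z_1^2+z_1z_2+z_2^2}{z_1^2z_2^2(z_1+z_2)} .
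$$
The last fraction is $\iint\max(L_1,L_2)e^{-z_1L_1-z_2L_2}dL_1dL_2$. We recover $V_{1/2,2}=\frac b4\max(L_1,L_2)$, including its wall.
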